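\documentclass{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[On Pillai's Problem for varying recurrences]{On Pillai's Problem for varying linear recurrence sequences}
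\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $U_n-V_m=c$, where $c$ and both simple linear recurrence sequences are allowed to vary. If the characteristic roots and their quotients have large height, we bound the number of solutions by a polynomial in the orders. No dominant root is needed, and the coefficients and the indices are unrestricted. For generic roots our bound has the true order of magnitude. In the case of order one we obtain the sharp numbers. In particular, Bennett's theorem that $\alpha^n-\beta^m=c$ has at most two positive solutions extends to algebraic numbers of any degree, once the height of $\alpha$ exceeds an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $a,b\geq 2$ be coprime integers. Pillai \cite{Pillai} showed that
\begin{equation}\label{eq:Pillai}
 a^n-b^m=c
\end{equation}
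has no more than one solution in positive integers when $c$ is large in terms of $a$ and $b$. Bennett \cite{Bennett} found a statement which is uniform in all the data: for arbitrary integers $a,b\geq 2$ and $c\neq 0$ there are at most two solutions. For $ra^n-sb^m=c$ with positive integers $r,s,c$, Scott and Styer \cite{ScottStyer} obtained the sharp bound three.

A large literature deals with the analogous equation
\begin{equation}\label{eq:main}
 U_n-V_m=c
\end{equation}
for linear recurrence sequences. The counterpart of Pillai's result, for two fixed sequences with dominant roots, is due to Chim, Pink and Ziegler \cite{CPZ}. The search for a counterpart of Bennett's result has so far proceeded one sequence at a time. Heintze, Tichy, Vukusic and Ziegler \cite{HTVZ} fix $U_n$ and let the base of $V_m=b^m$ vary. Heintze and Ziegler \cite{HZ} fix $b$ and let $U_n$ run through the Lucas sequences of the second kind attached to $X^2-AX+B$ with $|B|<\kappa A$. Under technical conditions both papers show that there are at most two solutions when the varying parameter is large. They rest on linear forms in logarithms and need a dominant root.

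For two arbitrary simple sequences of orders $k$ and $l$, uniform bounds come from the theorem of Evertse, Schlickewei and Schmidt \cite{ESS} on unit equations. In the version of Amoroso and Viada \cite{AV} it bounds the number of solutions of \eqref{eq:main} without vanishing subsums by
\begin{equation*}
 (8(k+l))^{4(k+l)^4(k+l+3)}.
\end{equation*}
Over function fields, where one can differentiate, Zannier \cite{Zannier} replaced such exponential bounds by polynomial ones.

In this paper both sequences vary. We show that algebraic numbers of large height can be differentiated well enough for the function field methods to apply. This yields polynomial bounds for \eqref{eq:main} in all orders, and the sharp bounds in order one.

\section{Notation and statement of the main results}

We write $h$ for the absolute logarithmic Weil height on $\Qb\subset\C$. Our sequences are of the form
\begin{equation*}
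 U_n=a_1\alpha_1^n+\dots+a_k\alpha_k^n,\qquad V_m=b_1\beta_1^m+\dots+b_l\beta_l^m
\end{equation*}
with non-zero complex coefficients $a_i,b_j$ and non-zero algebraic roots $\alpha_i,\beta_j$. We call a sequence \emph{non-degenerate} if none of its roots, and no quotient of two of its roots with different indices, is a root of unity. The two sequences are \emph{related} if $k=l$ and, after renumbering, there are non-zero integers $p,q$ with $\alpha_i^p=\beta_i^q$ for all $i$. Related sequences may have infinitely many common terms.

\begin{theorem}\label{th:recurrences}
Let $U_n$ and $V_m$ be non-degenerate and let $c\in\C$. Assume that $c\neq 0$ or that the sequences are not related. There exist constants $C_1=C_1(k,l,d)$ and $C_2=C_2(k,l)$ with the following properties.
\begin{enumerate}[label={\roman*)}]
 \item If all roots have degree at most $d$, and the numbers $\alpha_i$, $\alpha_i/\alpha_{i'}$ $(i\neq i')$ and $\beta_j/\beta_{j'}$ $(j\neq j')$ have height greater than $C_1$, then \eqref{eq:main} has at most $\binom{k+l+1}{2}^4$ solutions $(n,m)\in\Z^2$.
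 \item If in the group generated by all the roots every element of infinite order has height greater than $C_2$, then \eqref{eq:main} has at most $\binom{k+l+1}{2}^2$ solutions $(n,m)\in\Z^2$.
\end{enumerate}
\end{theorem}

By Northcott's theorem, the hypothesis in i) only asks the listed numbers to avoid a finite set. For integer sequences this set depends on nothing but the orders. The bound in ii) has the right order of magnitude, as the following example shows.

\begin{remark}\label{rem:sharp}
Let $k,l\geq2$ and let $p\neq p'$ be large primes. Let the $\alpha_i$ be the roots of $f=X^k-X-p$ and the $\beta_j$ those of $g=X^l-X-p'$. Both polynomials are irreducible, because their roots lie outside the unit circle. At a place above $p$ or $p'$ exactly one of the $k+l$ roots is a non-unit, and every root occurs in this way. So all non-trivial monomials in the roots have height at least $\log\min\{p,p'\}/(k!\,l!)$. The sequence $U_n=\sum_i\alpha_i^n/f'(\alpha_i)$ has the generating function $T^{k-1}/(1-T^{k-1}-pT^k)$, and therefore has $\binom k2$ zeros $n\geq0$ (for examples of this kind cf.\ \cite{BB}). With $V_m$ defined likewise, $U_n-V_m=0$ has at least $\binom k2\binom l2$ solutions. For $k=l\to\infty$ this is within a factor $16+o(1)$ of the bound in ii).
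\end{remark}

For $V_m=b^m$ part i) puts no height condition on $b$. The roots of $X^2-AX+B$ satisfy $\alpha_1/\alpha_2+\alpha_2/\alpha_1+2=A^2/B$, so we get:

\begin{corollary}\label{cor:binary}
For all but finitely many irreducible polynomials $X^2-AX+B$ with coprime integers $A,B$ the following holds. If $U_n$ is any non-zero integer sequence with this characteristic polynomial, then $U_n-b^m=c$ has at most $6^4$ solutions, for all integers $b\geq2$ and $c$.
\end{corollary}

In the case of order one we determine the exact numbers.

\begin{theorem}\label{th:bennett}
There exists an absolute constant $C_3$ with the following property. Let $a,b,c,\alpha,\beta$ be non-zero algebraic numbers, with $\beta$ not a root of unity, and consider
\begin{equation}\label{eq:order-one}
 a\alpha^n-b\beta^m=c.
\end{equation}
\begin{enumerate}[label={\roman*)}]
 \item If $h(\alpha)>C_3$, there are at most three solutions $(n,m)\in\Z^2$.
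 \item If $h(\alpha)>C_3(1+h(a/b))$, there are at most two solutions with $n\geq1$.
\end{enumerate}
\end{theorem}

Both numbers are attained. For $a=b=1$, $\alpha=1-2^j$, $\beta=2$ and $c=1-2^{j+1}$ we have the solutions $(0,j+1)$, $(1,j)$ and $(2,2j)$.

Bennett's number two also holds for pairs of Lucas sequences that come from powers or from Pell equations. Let $V_n(A,B)$ be the sum of the $n$-th powers of the roots of $X^2-AX+B$.

\begin{theorem}\label{th:lucas}
There exists an absolute constant $C_4$ with the following property. Let $A,A'$ be positive integers with $\max\{A,A'\}>C_4$, and let $B,B'\in\{0,\pm1\}$. Assume that $X^2-AX+B$ and $X^2-A'X+B'$ have multiplicatively independent real roots $\alpha>1$ and $\beta>1$, respectively. Then for every $c\in\Z$ the equation
\begin{equation*}
 V_n(A,B)-V_m(A',B')=c
\end{equation*}
has at most two solutions in positive integers.
\end{theorem}

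Theorem \ref{th:recurrences} is a special case of a result on the general unit equation
\begin{equation}\label{eq:unit}
 a_1x_1+\dots+a_tx_t=0,\qquad (x_1,\dots,x_t)\in\Gamma,
\end{equation}
where $t\geq2$, $a_j\in\C^\times$, and $\Gamma$ is a subgroup of $(\Qb^\times)^t$ of rank at most $r$. We call two solutions $x,x'$ \emph{$C$-close} if $\{1,\dots,t\}$ has a partition such that every block $J$ satisfies
\begin{equation*}
 \sum_{j\in J}a_jx_j=\sum_{j\in J}a_jx'_j=0\qquad\text{and}\qquad h\left(\frac{x_j/x'_j}{x_{j'}/x'_{j'}}\right)\leq C\quad\text{for all }j,j'\in J.
\end{equation*}

\begin{theorem}\label{th:unit}
There exist constants $C_5=C_5(t,r,d)$ and $C_6=C_6(t,r)$ with the following properties.
\begin{enumerate}[label={\roman*)}]
 \item If $\Gamma\subset(K^\times)^t$ with $[K:\Q]\leq d$, then among any $\binom t2^{2r}+1$ solutions of \eqref{eq:unit} there are two which are $C_5$-close.
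 \item If in the group generated by the coordinates of the points of $\Gamma$ every element of infinite order has height greater than $C_6$, then among any $\binom t2^{r}+1$ solutions of \eqref{eq:unit} there are two which are $0$-close.
\end{enumerate}
\end{theorem}

\begin{remark}
Our proofs are by contradiction and give no values for $C_1,\dots,C_6$. We do not know whether the exponent in Theorem \ref{th:recurrences} i) can be lowered to that in ii). We also do not reach the number two for general Lucas sequences.

A proof of Vojta's conjecture was recently released by OpenAI \cite{OpenAIVojta}, and Baccetti \cite{Baccetti} derives from that work a height bound for vanishing sums in terms of their radical. In fields of bounded degree this controls solutions with large indices. The theorems above count all solutions, however small their indices, and the constants $C_2,C_3,C_6$ do not depend on the degree. We make no use of \cite{OpenAIVojta,Baccetti}.
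\end{remark}

The paper is arranged as follows. In Section \ref{sec:aux} we turn a sequence of counterexamples into a single point over an ultrapower of $\Qb$, and we collect three tools. Section \ref{sec:rank} shows that there a group of rank $\rho$ satisfies fewer than $\rho$ independent algebraic relations beyond the multiplicative ones. In Section \ref{sec:wronskian} this produces a derivation which treats the exponents as constants, and Wronskians give Theorems \ref{th:unit} and \ref{th:recurrences}. For $\rho=2$ at most one relation is left. We exploit this with valuations in Sections \ref{sec:order-one} and \ref{sec:lucas}, which contain the proofs of Theorems \ref{th:bennett} and \ref{th:lucas}.

\section{Auxiliary results}\label{sec:aux}

We fix a non-principal ultrafilter on $\N$, and ``for almost all $\iota$'' refers to it. Let $\Omega$, ${}^*\R$, ${}^*\Q$, ${}^*\Z$ be the ultrapowers of $\Qb$, $\R$, $\Q$, $\Z$. An element $x\in\Omega$ is represented by a sequence $(x_\iota)$. The height $h(x)\in{}^*\R$ and, for $x\neq 0$, the powers $x^n$ with $n\in{}^*\Z$ are defined termwise. For $x,y\in{}^*\R$ we write $x=O(y)$ if $|x|\leq Cy$ for some real $C>0$, and $x=o(y)$ if this holds for every real $C>0$.

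The field $\Omega$ is algebraically closed and has the cardinality of the continuum. For $\theta\in{}^*\R$ with $\theta\geq1$ the same is true of its subfield
\begin{equation*}
 F_\theta=\{x\in\Omega: h(x)=O(\theta)\}.
\end{equation*}
Indeed, the height of a root of a polynomial is at most $\log2$ plus the projective height of the coefficients, and $F_\theta$ contains all sequences of roots of unity.

For a finitely generated group $G\subset\Omega^\times$, let $\rho(G)$ be the rank, for almost all $\iota$, of the subgroup of $\Qb^\times$ generated by the $\iota$-th terms of the generators. For example, $\rho(\langle\alpha,\alpha^n\rangle)\leq1$ for every $n\in{}^*\Z$.

Let $F$ be an algebraically closed field of characteristic zero and $G$ a finitely generated multiplicative group in an extension of $F$. We define the \emph{defect}
\begin{equation*}
 \delta_F(G)=\rank(GF^\times/F^\times)-\trdeg_FF(G).
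\end{equation*}
The group $GF^\times/F^\times$ is free, so $G=(G\cap F^\times)\times M$ with $M$ free abelian. Put $E=F(M)$. For an $F$-subspace $R\subset\Hom(M,F)$, let $\cD(R)$ be the $E$-space of those $F$-derivations $\partial$ of $E$ for which the homomorphism $x\mapsto\partial x/x$ on $M$ belongs to $R\otimes E$. For a subgroup $\Lambda\subset M$ put
\begin{equation*}
 f_R(\Lambda)=\dim R|_\Lambda-\delta_F(\Lambda).
\end{equation*}
The next lemma is a form of Ax's theorem \cite{Ax}, and the proof is his.

\begin{lemma}\label{lem:ax}
Let $\Lambda=\{x\in M:\partial x=0\text{ for all }\partial\in\cD(R)\}$. Then
\begin{equation*}
 f_R(M)\leq\dim\cD(R)\leq f_R(M)-f_R(\Lambda).
\end{equation*}
\end{lemma}

\begin{proof}
The $F$-derivations of $E$ form a subspace of codimension $\delta_F(M)$ in $\Hom(M,E)$. This gives the first inequality.

Let $E_0$ be the field of common constants of $\cD(R)$. It is algebraically closed in $E$. Let $z_1,\dots,z_q$ be a basis of a complement of $\Lambda$ in $M$. These elements are multiplicatively independent modulo $E_0^\times$. Taking residues shows that the forms $dz_i/z_i\in\Omega^1_{E/E_0}$ are linearly independent over $E_0$.

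Put $R_0=\{\psi\in R:\psi|_\Lambda=0\}$, and consider the forms $\sum c_i\,dz_i/z_i$ with $c_i\in F$ and $\sum c_i\psi(z_i)=0$ for all $\psi\in R_0$. They make up an $F$-space of dimension $q-\dim R_0$. They are closed and vanish on $\cD(R)$, so their Lie derivatives along $\cD(R)$ vanish. Hence a shortest $E$-linear relation between members of a basis, normalised to have one coefficient $1$, would have all coefficients in $E_0$. So a basis stays independent over $E$, and
\begin{equation*}
 \dim\cD(R)+q-\dim R_0\leq\trdeg_{E_0}E\leq\trdeg_{F(\Lambda)}E=q-\delta_F(M)+\delta_F(\Lambda).
\end{equation*}
Since $\dim R_0=\dim R-\dim R|_\Lambda$, this is the second inequality.
\end{proof}

We will use the tropical variety $\Trop X$ of an irreducible subvariety $X$ of a torus over a trivially valued field. It is the support of a rational fan of pure dimension $\dim X$, see \cite[Chapter 3]{MS}.

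\begin{lemma}\label{lem:degree}
Let $X_j\subset\Gm^{N_j}$ be irreducible of dimension $u_j$. Put $X=X_1\times\dots\times X_s$ and $u=\sum u_j$. Let $\phi:\prod\Gm^{N_j}\to\Gm^u$ be a homomorphism which is generically finite of degree $\Delta$ on $X$. Then for positive integers $d_j$ the map $(y_1,\dots,y_s)\mapsto\phi(y_1^{d_1},\dots,y_s^{d_s})$ is generically finite of degree $\Delta\prod d_j^{u_j}$ on $X$.
\end{lemma}

\begin{proof}
Give $\Trop X=\prod\Trop X_j$ the structure of a product fan. By Sturmfels and Tevelev \cite[Theorem 1.1 and Remark 1.2]{ST}, a homomorphism $\phi$ is dominant on $X$ exactly if it maps $\Trop X$ onto the whole space, and its degree is then
\begin{equation*}
 \sum_\sigma m_\sigma\,[\Z^u:\phi(N_\sigma)].
\end{equation*}
Here $\sigma$ runs over the maximal cones whose image contains a fixed general vector, $m_\sigma$ is the multiplicity, and $N_\sigma$ is the lattice of integer points in the span of $\sigma$. Multiplication of the $j$-th block by $d_j$ maps each $\sigma$ onto itself, and $N_\sigma$ onto a sublattice of index $\prod d_j^{u_j}$.
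\end{proof}

Let $x=(x_1,\dots,x_s)$ consist of blocks of $u_1,\dots,u_s$ variables. We write $\partial_\kappa f(P)$ for the Taylor coefficient of $f$ at $P$ with multi-index $\kappa=(\kappa_1,\dots,\kappa_s)$. The \emph{index} of $f$ at $P$ with respect to $(D_1,\dots,D_s)$ is the least value of $\sum|\kappa_j|/D_j$ with $\partial_\kappa f(P)\neq0$. Heights of polynomials and of vectors are projective heights. The last tool is Faltings' product theorem \cite{Faltings}, in the form of Evertse \cite[Corollary]{Evertse}.

\begin{lemma}\label{lem:product}
Given $u_1,\dots,u_s\geq1$ and $\epsilon>0$, there is a constant $C$ with the following property. Let $D_j$ be integers with $D_j\geq CD_{j+1}$ for $j<s$ and $D_s\geq C$. Let $f\in\Qb[x]$ be non-zero, of degree at most $D_j$ in $x_j$, and of index at least $\epsilon$ at $P=(P_1,\dots,P_s)$. Then for some $j$ there is a non-zero $g\in\Qb[x_j]$ with
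\begin{equation*}
 g(P_j)=0,\qquad\deg g\leq C,\qquad D_jh(g)\leq C(h(f)+D_1+\dots+D_s).
\end{equation*}
\end{lemma}

In \cite{Evertse} these bounds are given for a proper subvariety through $P_j$, and its Chow form supplies $g$. The case $s=1$ follows from the case $s=2$ by adding an unused variable, with $D_2=1$ and $P_2$ of very large height.

\section{A bound for the defect in terms of the rank}\label{sec:rank}

All our theorems rest on the following statement.

\begin{proposition}\label{prop:rank}
Let $\theta\geq1$, and let $G\subset\Omega^\times$ be finitely generated and not contained in $F_\theta$. Then $\delta_{F_\theta}(G)<\rho(G)$.
\end{proposition}

This is a bounded height statement in the tradition of Bombieri, Masser and Zannier \cite{BMZ}, Habegger \cite{Habegger}, and Amoroso, Masser and Zannier \cite{AMZ}. The strategy is to apply Vojta's method to points of widely separated heights, and to treat the degenerate case by Ax's theorem. It goes back to R\'emond \cite{Remond1,Remond2}, see also Maurin \cite{Maurin}. For the related Zilber--Pink conjecture in abelian varieties see \cite{OpenAIZP}. We include a full proof of the form that we need.

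\subsection{Separating the heights}

Passing to a complement of $G\cap F_\theta^\times$, we may assume that this intersection is trivial. The subgroups $\{g\in G:h(g)=O(H)\}$ are saturated and nested, so there are finitely many of them. Hence there are $H_1,\dots,H_s\in{}^*\R$ with $\theta=o(H_1)$ and $H_j=o(H_{j+1})$, and a basis of $G$ made up of blocks $P_j\in(\Omega^\times)^{N_j}$, with the following property. The coordinates of $P_j$ have height $O(H_j)$ and are multiplicatively independent modulo the algebraically closed field
\begin{equation*}
 F^{(j)}=\{x\in\Omega:h(x)=o(H_j)\}.
\end{equation*}

Let $X_j\subset\Gm^{N_j}$ be the variety over $F^{(j)}$ with generic point $P_j$, and let $u_j\geq1$ be its dimension. Put $N=\sum N_j$, $u=\sum u_j$, $P=(P_1,\dots,P_s)$, and $X=\prod X_j$, a variety over $\Omega$. We denote the coordinate functions on $X$ by $y=(y_1,\dots,y_s)$, and the group of monomials in them by $M\cong\Z^N$. No non-trivial monomial is constant on $X$. Since $F^{(j)}$ contains $F_\theta(P_1,\dots,P_{j-1})$, we have
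\begin{equation}\label{eq:defect}
 \delta_{F_\theta}(G)\leq N-u=\delta_\Omega(M).
\end{equation}

Fix $H\geq H_s$ and put $d_j=\lfloor H/H_j\rfloor\in{}^*\Z$. Then $d_j=o(H)$ and $d_{j+1}=o(d_j)$. For $e=(e_1,\dots,e_s)\in\Z^N$, let $\|e\|$ be the limit along the ultrafilter of
\begin{equation*}
 h\bigl(P_1^{d_1e_1}\cdots P_s^{d_se_s}\bigr)/H.
\end{equation*}
For each $\iota$ this expression extends to a seminorm on $\R^N$. For almost all $\iota$ these seminorms are uniformly bounded on the unit ball and vanish on subspaces of codimension $\rho(G)$. Taking limits of orthonormal bases, we see that the kernel $W\subset\R^N$ of $\|\cdot\|$ has codimension at most $\rho(G)$.

We now fix any isomorphism of abstract fields $\Omega\cong\C$, and use it to view $X$ as a complex variety. Let $R\subset\Hom(M,\C)$ be the annihilator of $W$. Then
\begin{equation}\label{eq:dimR}
 \dim R\leq\rho(G).
\end{equation}
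By \eqref{eq:defect} and \eqref{eq:dimR} it suffices to prove that $f_R(M)\geq1$.

\subsection{Vojta's method}

\begin{lemma}\label{lem:vojta}
We have $\cD(R)\neq0$.
\end{lemma}

\begin{proof}
Assume the contrary. Then there are $w_1,\dots,w_u\in W$ such that
\begin{equation*}
 \psi=(\langle w_i,\log y\rangle)_{1\leq i\leq u}
\end{equation*}
is a local biholomorphism at some smooth point of $X(\C)$. Let $Q$ be a large ordinary integer, to be fixed in Step 3. Choose $e^{(i)}\in\Z^N$ at distance at most $N$ from $Qw_i$, and put $\phi=(y^{e^{(1)}},\dots,y^{e^{(u)}})$. Below, $c_1,c_2,\dots$ are positive real numbers which do not depend on $Q$ or $\iota$. Note that $\|e^{(i)}\|$ is bounded independently of $Q$.

Locally $\phi=\exp(Q\psi_Q)$, where $\psi_Q\to\psi$ uniformly as $Q\to\infty$. For large $Q$ the image of $\psi_Q$ therefore contains a fixed polydisc. Counting points of translates of $(2\pi\sqrt{-1}/Q)\Z^u$ in it, we find an open set of points with at least $c_1Q^u$ preimages under $\phi$. So $\phi$ is generically finite on $X$, of degree at least $c_1Q^u$.

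Taking $\iota$-th terms in equations for the $X_j$ gives varieties over $\Qb$. Irreducibility, dimension and the degree of a given map are constructible properties, so they are preserved for almost all $\iota$. From now on we work at such an index and omit it from the notation. We choose an integer $L$, depending on $\iota$, which is divisible by $Q$ and by the number $T$ of Step 2. We take it so large that each quantity below which is $O(\log L)$ for fixed $\iota$ is at most $L$. Such quantities, and also $L\sum d_j$, are $o(LH)$.

\smallskip
\emph{Step 1: Many monomials of small height.} Let $\Phi(y)=\phi(y_1^{d_1},\dots,y_s^{d_s})$. By Lemma \ref{lem:degree}, the function field of $X$ has degree at least $c_1Q^u\prod d_j^{u_j}$ over $\Qb(\Phi)$. Choose a basis consisting of monomials, independently of $L$, and multiply it by all $\Phi_1^{k_1}\cdots\Phi_u^{k_u}$ with $0\leq k_i<L/Q$. We obtain a set $\mathcal M$ of monomials which are linearly independent on $X$, with
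\begin{equation*}
 \#\mathcal M\geq c_1L^u\prod_jd_j^{u_j}.
\end{equation*}
Their exponents in the $j$-th block have absolute value at most $c_2Ld_j$. Since $h(\Phi_i(P))\leq(\|e^{(i)}\|+1)H$, the vector of their values at $P$ has height at most $c_3LH/Q+o(LH)$.

\smallskip
\emph{Step 2: An auxiliary relation.} Among the coordinates $y_j$ choose a transcendence basis $x_j$ of $F^{(j)}(X_j)$. Choose also a basis of this field over $F^{(j)}(x_j)$ which consists of monomials and contains $1$. Multiplication by a coordinate of $y_j$, or by its inverse, is given by a matrix over $F^{(j)}[x_j]$ divided by a common denominator $q_j\in F^{(j)}[x_j]$. These finitely many polynomials have coefficients of height $o(H_j)$. For almost all $\iota$ the products of the basis elements form a basis $\xi$ of the function field of $X$ over $\Qb(x)$, where $x=(x_1,\dots,x_s)$.

Consider all monomials whose exponents in the $j$-th block have absolute value at most $(c_2+1)Ld_j$. Multiply them by $q=\prod q_j^{c_4Ld_j}$, with a suitable integer $c_4$. They then act on $\xi$ by polynomial matrices of degree at most $c_5Ld_j$ in $x_j$. Multiplying out, place by place, shows that the vector of all coefficients of all these matrices has height $\sum_j Ld_j\,o(H_j)=o(LH)$. In particular, the vanishing on $X$ of a linear combination of these monomials amounts to at most $c_6L^u\prod d_j^{u_j}$ linear equations, of joint height $o(LH)$.

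Fix an integer $T\geq2c_6/c_1$, independent of $Q$. Let $z$ be a coordinate of $y_1$ and put $Z=z^{Ld_1/T}$. We look for a relation
\begin{equation}\label{eq:aux}
 \sum_{i=0}^{T-1}f_iZ^i=0\quad\text{on }X,
\end{equation}
with $f_i$ in the span of $\mathcal M$. There are at least twice as many unknowns as equations. By Siegel's lemma \cite[Section 2.9]{BG} there is a non-zero solution whose height exceeds that of the equations by at most $O(\log L)$, for fixed $\iota$. Its height is thus $o(LH)$. Since $\mathcal M$ is linearly independent, the $f_i$ do not all vanish on $X$.

\smallskip
\emph{Step 3: The index is large.} Since $P_j$ is a generic point, $x_j$ is a system of local coordinates on $X_j$ at $P_j$. Each coordinate $y'$ of $y_j$ satisfies an equation $g(x_j,y')=0$ of bounded degree and of height $o(H_j)$, with $\partial g/\partial y'\neq0$ at $P_j$. Rewrite it in the variables $x_j-x_j(P)$ and $y'/y'(P)-1$, and normalise the derivative to $1$. The new polynomial $\tilde g$ has height $O(H_j)$.

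Let $|\tilde g|_v$ be the largest absolute value of a coefficient at the place $v$. By the implicit function theorem, $|y'/y'(P)-1|_v<1$ on the open polydisc of radius $|\tilde g|_v^{-2}$ if $v$ is finite, and $|y'/y'(P)-1|_v\leq\frac12$ on the polydisc of radius $c_7|\tilde g|_v^{-2}$ if $v$ is infinite. Cauchy's inequalities give, for every $e\in\Z^N$,
\begin{equation*}
 |\partial_\kappa y^e(P)|_v\leq2^{\epsilon_v|e|}\,|y^e(P)|_v\prod_jr_{j,v}^{|\kappa_j|},\qquad\text{with}\quad\sum_v\log r_{j,v}\leq c_8H_j.
\end{equation*}
Here $|e|$ is the sum of the absolute values of the exponents, and $\epsilon_v$ is $1$ at infinite places and $0$ otherwise. Sums over places always carry the usual weights $[K_v:\Q_v]/[K:\Q]$.

Let $\sigma$ be the least index at $P$ of the non-zero $f_i$, with respect to $(Ld_1,\dots,Ld_s)$, and let it be attained at $\kappa$. Then $\sum|\kappa_j|H_j\leq\sigma LH$. Applying $\partial_\kappa$ to \eqref{eq:aux} shows that $Z(P)$ is a root of the non-zero polynomial with coefficients $\partial_\kappa f_i(P)$. Comparing heights, we get
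\begin{equation*}
 \frac{c_9LH}T\leq h(Z(P))\leq\frac{c_3LH}Q+c_8\sigma LH+o(LH).
\end{equation*}
We fix $Q\geq2c_3T/c_9$ and conclude that $\sigma\geq c_{10}$.

\smallskip
\emph{Step 4: The contradiction.} Take a non-zero $f_i$ and let $\mathcal A$ be the polynomial matrix with $\mathcal A\xi=qf_i\xi$. Then $f=\det\mathcal A\in\Qb[x]$ is the norm of $qf_i$, so it is non-zero. It has degree at most $c_{11}Ld_j$ in $x_j$, with an integer $c_{11}$, and height $o(LH)$. The adjugate matrix shows that $f$ is a multiple of $f_i$ in the coordinate ring of $X$, because $1$ occurs in $\xi$. So $f$ has index at least $c_{10}$ at $x(P)$.

We apply Lemma \ref{lem:product} with $D_j=c_{11}Ld_j$ and $\epsilon=c_{10}/c_{11}$. For some $j$ and almost all $\iota$ it yields a non-zero polynomial of bounded degree and of height $o(H_j)$ which vanishes at $x_j(P)$. After one coefficient is scaled to $1$, these polynomials define a non-zero element of $F^{(j)}[x_j]$. But $x_j(P)$ is algebraically independent over $F^{(j)}$.
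\end{proof}

\subsection{Proof of Proposition \ref{prop:rank}}

Write $M=M_1\oplus\dots\oplus M_s$ according to the blocks, and call a subgroup \emph{split} if it is a sum of subgroups of the $M_j$. A basis of a non-zero split subgroup $\Lambda$ gives data of the same kind as above, once empty blocks are dropped. The seminorm is the restriction of $\|\cdot\|$, so $R$ is replaced by $R|_\Lambda$. By induction on $N$ we may therefore assume that $f_R(\Lambda)\geq0$ for all split $\Lambda$ of rank less than $N$.

Let $\tau\in\C$ be transcendental over a finitely generated field of definition of $R$. Let $R_\tau$ be the image of $R$ when the $j$-th block is multiplied by $\tau^j$. A derivation of the function field of the product $X$ is a sum $\sum\partial_j$ of derivations along the factors, and $\sum\partial_j\mapsto\sum\tau^j\partial_j$ maps $\cD(R)$ isomorphically onto $\cD(R_\tau)$. So $\cD(R_\tau)\neq0$ by Lemma \ref{lem:vojta}. Lemma \ref{lem:ax} now gives a subgroup $\Lambda$ of rank less than $N$ with
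\begin{equation}\label{eq:induction}
 f_R(M)=f_{R_\tau}(M)\geq1+f_{R_\tau}(\Lambda).
\end{equation}

Put $\Lambda_j=\Lambda\cap(M_1\oplus\dots\oplus M_j)$, and let $\gr_j\Lambda$ be its projection to $M_j$. The group $\gr\Lambda=\bigoplus\gr_j\Lambda$ is split and has the same rank as $\Lambda$. The transcendence degree of $\Lambda_j$ over $\C(\Lambda_{j-1})$ is at least its transcendence degree over $\C(M_1,\dots,M_{j-1})$, which is that of $\gr_j\Lambda$ over $\C$. Hence $\delta_\C(\Lambda)\leq\delta_\C(\gr\Lambda)$.

Next take a basis of $\Lambda$ adapted to the $\Lambda_j$, and form the matrix of the pairing between $R_\tau$ and $\Lambda$. Divide the columns of level $j$ by $\tau^j$. The entries become polynomials in $1/\tau$, and their constant terms form the matrix of the pairing between $R$ and $\gr\Lambda$. Hence $\dim R_\tau|_\Lambda\geq\dim R|_{\gr\Lambda}$.

Altogether $f_{R_\tau}(\Lambda)\geq f_R(\gr\Lambda)\geq0$, and \eqref{eq:induction} gives $f_R(M)\geq1$. \qed

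\section{Counting solutions by Wronskians}\label{sec:wronskian}

The following lemma is a variant for differential fields of Zannier's counting theorem \cite{Zannier}, and it uses his idea of treating the exponents in a Wronskian as variables.

\begin{lemma}\label{lem:wronskian}
Let $E$ be a field of characteristic zero with a derivation $\partial$ and field of constants $E_0$. For $1\leq i\leq s$ and $1\leq j\leq t$ let $z_{ij}\in E^\times$ satisfy
\begin{equation*}
 \sum_jz_{ij}=0,\qquad\frac{\partial z_{ij}}{z_{ij}}=\mu_j+\nu_i\cdot\lambda_j,
\end{equation*}
where $\mu_j\in E$, $\lambda_j\in E^r$ and $\nu_i\in E_0^r$. If $s>\binom t2^r$, then there are $i\neq i'$ and a partition of $\{1,\dots,t\}$ such that for every block $J$
\begin{equation*}
 \sum_{j\in J}z_{ij}=\sum_{j\in J}z_{i'j}=0\qquad\text{and}\qquad\frac{z_{ij}/z_{i'j}}{z_{ij'}/z_{i'j'}}\in E_0\quad\text{for all }j,j'\in J.
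\end{equation*}
\end{lemma}

\begin{proof}
We may take $E$, and hence $E_0$, algebraically closed. Put $D=\binom t2$ and assume that no such pair exists. We show by induction on the dimension that every irreducible variety $Y\subset E_0^r$ satisfies
\begin{equation}\label{eq:bezout}
 \#\{i:\nu_i\in Y\}\leq D^{\dim Y}\deg Y.
\end{equation}
For $Y=E_0^r$ this proves the lemma. We may assume that $Y$ contains some $\nu_i$.

Put $\omega_j(\nu)=\mu_j+\nu\cdot\lambda_j$. Place $j$ and $j'$ in the same class if $\omega_j-\omega_{j'}$ does not depend on $\nu\in Y$. In that case, up to a factor in $E_0$, the quotient $z_{ij}/z_{ij'}$ is the same for all $i$ with $\nu_i\in Y$. Call such an $i$ \emph{exceptional} if the sum of the $z_{ij}$ over every class vanishes. By assumption there is at most one exceptional index. If $Y$ is a point, there is only one class, and \eqref{eq:bezout} follows.

Now let $\dim Y>0$. Choose $I\subset\{1,\dots,t\}$ so that, within each class, the $z_{ij}$ with $j\in I$ form an $E_0$-basis of the span of all $z_{ij}$ of that class. One choice serves for all $i$ with $\nu_i\in Y$. Let $\nabla=\partial+\diag(\omega_j)_{j\in I}$, where $\partial$ kills the variables $\nu$. With $\mathbf1=(1,\dots,1)$ put
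\begin{equation*}
 \mathcal W(\nu)=\det\bigl(\mathbf1,\nabla\mathbf1,\dots,\nabla^{\#I-1}\mathbf1\bigr)\in E[\nu].
\end{equation*}
This polynomial has degree at most $\binom{\#I}2$, and $\mathcal W(\nu_i)\prod_{j\in I}z_{ij}$ is the Wronskian of the $z_{ij}$ with $j\in I$. If $i$ is not exceptional, then $\sum_j z_{ij}=0$ yields a non-trivial $E_0$-linear relation between these elements, so $\mathcal W(\nu_i)=0$.

We claim that $\mathcal W$ does not vanish identically on $Y$. Suppose that it does, and let $E'$ be the fraction field of $E\otimes_{E_0}E_0(Y)$. The vectors $\nabla^n\mathbf1$ then span a proper $\nabla$-stable subspace of $E'^I$. Its orthogonal complement is stable under $\partial-\diag(\omega_j)$. Take a non-zero vector $g$ of minimal support in the complement, scaled so that some $g_{j_0}=1$. The vector $(\partial g_j-(\omega_j-\omega_{j_0})g_j)_j$ lies in the complement and has smaller support. Therefore
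\begin{equation*}
 \sum_jg_j=0,\qquad\frac{\partial g_j}{g_j}=\omega_j-\omega_{j_0}\quad\text{whenever }g_j\neq0.
\end{equation*}

Let $(e_b)$ be an $E_0$-basis of $E$. A valuation $v$ of $E_0(Y)$ which is trivial on $E_0$ extends to $E'$ by $v(\sum e_b\otimes p_b)=\min v(p_b)$. Clearly $v(\partial p)\geq v(p)$ on the tensor product, so $v(\partial g_j/g_j)\geq0$. Thus the coordinates of $\omega_j-\omega_{j_0}$ in the basis $(e_b)$ have no pole at any such $v$, and so lie in $E_0$. This means that the support of $g$ lies in one class. For $\nu_i\in Y$ it follows that $g_j$ equals $z_{ij}/z_{ij_0}$ times a constant of $E'$. Hence the Wronskian of the $z_{ij}$ with $g_j\neq0$ vanishes. This contradicts the choice of $I$ and proves the claim.

Expanding $\mathcal W$ in the basis $(e_b)$, we obtain a hypersurface over $E_0$ which does not contain $Y$, but contains $\nu_i$ for all non-exceptional $i$. Its degree is at most $D$. If there is an exceptional index, then $\#I<t$ and the degree is at most $D-1$. B\'ezout's inequality and the induction hypothesis now give \eqref{eq:bezout}.
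\end{proof}

\subsection{Proof of Theorem \ref{th:unit}}

Put $r'=2r$ in case i) and $r'=r$ in case ii), and let $s=\binom t2^{r'}+1$. If the theorem fails, then for each $\iota$ there is a counterexample with $\iota$ in place of the constant. It consists of a group $\Gamma_\iota$, an equation, and $s$ solutions. The solutions define a matrix $(x_{ij})$ over $\Omega$ with $s$ rows. Let $G$ be the group generated by its entries, and put $F=F_1$, $E=F(G)$ and $G_0=G\cap F^\times$. Write $G=G_0\times M$.

We first construct a homomorphism $\pi:G\to\Omega^\times$ such that
\begin{itemize}
 \item $\pi(x)\in xF^\times$ for all $x\in G$;
 \item $\pi(G_0)$ consists of sequences of roots of unity;
 \item for almost all $\iota$, the rows of $(\pi(x_{ij})_\iota)$ lie in a group of rank at most $r'$.
\end{itemize}
In case ii) the inclusion has these properties. In case i), Northcott's theorem shows that $G_0$ consists of constant sequences. Choose an index $\iota_0$ at which a finite set of defining relations of $G$ holds, and at which generators of $G_0$, written as monomials in the $x_{ij}$, take their constant values. Then $\pi(x_{ij})=x_{ij}/(x_{ij})_{\iota_0}$ defines a homomorphism which is trivial on $G_0$. The rows lie in $\Gamma_\iota\Gamma_{\iota_0}$, which has rank at most $2r$.

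For almost all $\iota$, taking $\iota$-th terms gives a homomorphism $\pi_\iota:G\to\Qb^\times$. Composing it with all homomorphisms $\Qb^\times\to\Q$, we obtain a subspace $R_\iota\subset\Hom(G/G_0,\Q)$. Let $\nu_{i,\iota}\in\Q^{r'}$ be the coordinates of the $i$-th row with respect to $r'$ points which span the rows up to torsion and division. Then every $\psi\in R_\iota$ has the shape $\psi(x_{ij})=\nu_{i,\iota}\cdot\lambda_j$, with vectors $\lambda_j$ depending on $\psi$. For each non-trivial subgroup $\Lambda\subset M$, Proposition \ref{prop:rank} gives
\begin{equation*}
 \dim R_\iota|_\Lambda=\rho(\pi(\Lambda))>\delta_F(\pi(\Lambda))=\delta_F(\Lambda)
\end{equation*}
for almost all $\iota$.

In the ultrapower we get a subspace $R$ and vectors $\nu_i$ with the same properties, for all $\Lambda$ at once. They are defined over a finitely generated subfield of ${}^*\Q$. We embed this subfield into the uncountable algebraically closed field $F$. So we may assume that $\nu_i\in F^{r'}$ and $R\subset\Hom(M,F)$, with $f_R(\Lambda)>0$ for all non-trivial $\Lambda$.

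The subgroup $\Lambda$ in Lemma \ref{lem:ax} has $f_R(\Lambda)\leq0$, so it is trivial. As $M$ is countable and $E$ is not, a single $\partial\in\cD(R)$ satisfies $\partial x\neq0$ for all $x\in G\setminus G_0$. Moreover $\partial x_{ij}/x_{ij}=\nu_i\cdot\lambda_j$ with suitable $\lambda_j\in E^{r'}$.

It remains to choose coefficients in $E$. For each $\iota$ the row space of the matrix of solutions contains no coordinate vector. So no coordinate vanishes identically on the kernel $\mathcal K\subset E^t$ of $(x_{ij})$. Choose $a\in\mathcal K$ with non-zero coordinates, and so general that each subsum $\sum_{j\in J}a_jx_{ij}$ which vanishes at $a$ vanishes on all of $\mathcal K$. Apply Lemma \ref{lem:wronskian} to $z_{ij}=a_jx_{ij}$, with $r'$ in place of $r$.

We obtain indices $i\neq i'$ and a partition. The subsums over its blocks vanish on $\mathcal K$. This is a condition on ranks of matrices, so for almost all $\iota$ they vanish for the original coefficients too. The double quotients within a block lie in $G$ and are killed by $\partial$. Hence they lie in $G_0$, and their heights are bounded. In case ii) they are even roots of unity. So for almost all $\iota$ the two solutions are $\iota$-close in case i) and $0$-close in case ii), a contradiction. \qed

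\subsection{Proof of Theorem \ref{th:recurrences}}

Equation \eqref{eq:main} is of the form \eqref{eq:unit} with $r=2$ and $t\leq k+l+1$. If $c\neq0$, we regard $c$ as a term with the root $\alpha_0=1$. Suppose that there are more solutions than claimed. For suitable $C_1$ and $C_2$, Theorem \ref{th:unit} gives two solutions $(n,m)\neq(n',m')$ which are $C$-close, with $C=C_1$ in case i) and $C=0$ in case ii). Put $p=n-n'$ and $q=m-m'$. In both cases the numbers $\alpha_i/\alpha_{i'}$ with $0\leq i<i'\leq k$ and $\beta_j/\beta_{j'}$ with $j\neq j'$ have height greater than $C$, and so have their non-zero powers. Every block of the partition has at least two members.

If $q=0$, then $p\neq0$, and the block of $\alpha_1$ gives $h((\alpha_1/\alpha_i)^p)\leq C$ for some $i\neq1$, possibly $i=0$. This is impossible. So $q\neq0$, and each block contains at most one $\beta_j$. If $p=0$, we subtract the two subsums over the block of $\beta_1$ and get $\beta_1^q=1$, which is impossible too. So $p\neq0$, and each block contains at most one $\alpha_i$.

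Hence every block is a pair $\{\alpha_i,\beta_j\}$, and its two vanishing subsums give $\alpha_i^p=\beta_j^q$. This cannot happen for $i=0$. Thus $c=0$ and the sequences are related, contrary to our assumption. \qed

\section{The case of order one}\label{sec:order-one}

In this section and the next we have $\rho(G)\leq2$, so that the defect is at most one. We use this through the following lemma.

\begin{lemma}\label{lem:one-relation}
Let $F$ be algebraically closed of characteristic zero, and let $E=F(G)$ with $G$ finitely generated and $\delta_F(G)\leq1$. Let $\ell$ be a homomorphism from $E^\times$ to an ordered abelian group, trivial on $F^\times$, with $\ell(x+y)\leq\max\{\ell(x),\ell(y)\}$. Let $S\subset G$ be finite. Then $E$ has a non-archimedean absolute value, trivial on $F$, such that
\begin{enumerate}[label={\alph*)}]
 \item $|g|>1$ for all $g\in S$ with $\ell(g)>0$;
 \item the group $\{g\in GF^\times:|g|=1\}/F^\times$ is cyclic.
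\end{enumerate}
In particular, the elements $g\in GF^\times$ with $|g-1|<1$ form a cyclic group, and $|g-1|$ has the same value $\eta$ for all of them except $g=1$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_N$ be a basis of $G$ modulo $F^\times$, and let $X$ be the variety over $F$ with generic point $y$. It has dimension $u\geq N-1$. The ideal of $X$ has a finite tropical basis \cite[Section 2.6]{MS}. That is, up to sign, $\Trop X$ is the set of $w\in\R^N$ for which the largest $w$-weight of a monomial is attained twice in each of finitely many polynomials vanishing on $X$.

The vector $(\ell(y_i))$ satisfies these conditions, and also the strict inequalities required in a). A finite system of homogeneous rational linear equations and inequalities which is solvable in an ordered group is solvable in $\R$. So some $w\in\Trop X$ satisfies the strict inequalities. As $\Trop X$ has pure dimension $u$, we can move $w$ slightly within it until its coordinates span a $\Q$-space of dimension $u$.

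By the fundamental theorem of tropical geometry \cite[Section 3.2]{MS}, we have $w=(\log|y_i'|)$ for a point $y'$ of $X$ over a valued extension of $F$. Elements with multiplicatively independent absolute values are algebraically independent. So $y'$ is a generic point, and it defines an absolute value on $E$. The group in b) is free of rank $N-u\leq1$. The elements with $|g-1|<1$ inject into it, and they satisfy $|g^e-1|=|g-1|$ for all integers $e\neq0$.
\end{proof}

The homomorphisms $\ell$ will come from places of number fields.

\begin{lemma}\label{lem:place}
Let $\alpha\in\Omega$ satisfy $\theta=o(h(\alpha))$, and let $F\subset F_\theta$ be a countable field. There is a homomorphism $\ell:\Omega^\times\to{}^*\R$ such that
\begin{gather*}
 \ell(\alpha)=1,\qquad\ell(x^n)=n\ell(x)\ \text{ for }n\in{}^*\Z,\qquad\ell(x)=o(1)\ \text{ for }x\in F^\times,\\
 \ell(x+y)\leq\max\{\ell(x),\ell(y)\}+o(1).
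\end{gather*}
\end{lemma}

\begin{proof}
Enumerate $F^\times=\{\gamma_1,\gamma_2,\dots\}$. We have $\sum_v\bigl|\log|\gamma_i|_v\bigr|=2h(\gamma_i)=o(h(\alpha))$. So for each $N$ and almost all $\iota$ there is a place $v$ with $\log|\alpha|_v>N\sum_{i\leq N}\bigl|\log|\gamma_i|_v\bigr|$. For each $\iota$ take the largest $N\leq\iota$ for which there is such a place, and extend that place to $\Qb$. Then $\ell(x)=\log|x|_v/\log|\alpha|_v$ has the required properties. The last one follows from $\ell(2)=o(1)$.
\end{proof}

We turn to Theorem \ref{th:bennett}. A sequence of counterexamples gives an equation \eqref{eq:order-one} over $\Omega$ with solutions $(n_i,m_i)\in{}^*\Z^2$, where $n_1>n_2>\cdots$. There are four of them in case i) and three, with $n_3\geq1$, in case ii). We have $\theta=o(h(\alpha))$, where $\theta=1$ in case i) and $\theta=1+h(a/b)$ in case ii).

Divide the equation by $a\alpha^{n_1}$ in case i) and by $b$ in case ii), and write the result as
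\begin{equation*}
 X_i-Z_i=c.
\end{equation*}
The $X_i$ are distinct, and hence so are the $Z_i$. In case i) let $G$ be generated by the $X_i=\alpha^{n_i-n_1}$ and the $Z_i/Z_1=\beta^{m_i-m_1}$. In case ii) let it be generated by the $X_i$ and the $Z_i$, which equal $\alpha^{n_i}$ and $\beta^{m_i}$ modulo $F_\theta^\times$. In both cases Proposition \ref{prop:rank} gives $\delta_{F_\theta}(G)\leq1$.

Let $F\subset F_\theta$ be a countable algebraically closed field which contains $G\cap F_\theta$, and in case ii) also $a/b$. Then $\delta_F(G)\leq\delta_{F_\theta}(G)\leq1$. The field $E=F(G)$ contains $c$ and all $Z_i$, because $Z_1=(X_1-X_2)/(1-Z_2/Z_1)$.

Lemma \ref{lem:place}, applied to $\alpha$ and to $\alpha^{-1}$, gives homomorphisms $\ell^+$ and $\ell^-$ with $\ell^\pm(\alpha)=\pm1$. We reduce them modulo $o(1)$ and apply Lemma \ref{lem:one-relation}. For $S$ we take the monomials in the above generators of $G$ with exponents between $-2$ and $2$. We get one absolute value with $|X_1|>|X_2|>\cdots$ and one with $|X_1|<|X_2|<\cdots$. Write $x\lesssim y$ for $x\leq y+o(1)$, and $x\approx y$ for $x-y=o(1)$. For $g\in S$, the inequality $|g|\leq1$ implies $\ell^\pm(g)\lesssim0$ for the corresponding sign.

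Fix one of the two absolute values. Call $i$ \emph{large} if $|X_i|>|c|$, in which case $|Z_i|=|X_i|$. Call it \emph{small} if $|X_i|<|c|$, in which case $|Z_i|=|c|$. At most one index is neither. If $i\neq j$ are small, then
\begin{equation}\label{eq:small}
 \eta=|Z_i/Z_j-1|=\max\{|X_i|,|X_j|\}/|c|.
\end{equation}
So at most two indices are small.

\subsection{The case of four solutions}

If $i\neq j$ are large, then
\begin{equation*}
 \frac{Z_iX_j}{X_iZ_j}=\frac{1-c/X_i}{1-c/X_j}\in G,\qquad\text{so that}\qquad\eta=\max\{|c/X_i|,|c/X_j|\}.
\end{equation*}
So at most two indices are large. For the first absolute value we conclude that $|X_3|\leq|c|\leq|X_2|$, and therefore
\begin{equation*}
 |Z_1|=|X_1|,\qquad|Z_2|\leq|X_2|,\qquad|Z_3|\leq|Z_4|=|c|\leq|X_2|.
\end{equation*}
For the second one the same holds with the indices reversed. With $\lambda^\pm=\ell^\pm(\beta)$ we obtain
\begin{align*}
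 (m_1-m_i)\lambda^+&\gtrsim1\quad(i=2,3,4),&(m_3-m_4)\lambda^+&\lesssim0,\\
 (m_4-m_i)\lambda^-&\gtrsim1\quad(i=1,2,3),&(m_2-m_1)\lambda^-&\lesssim0.
\end{align*}
The left column shows that $m_2$ and $m_3$ lie strictly between $m_1$ and $m_4$. So the quotient $(m_3-m_4)/(m_1-m_2)$ is positive. By the first line it is $o(1)$, and by the second line its inverse is $o(1)$. This contradiction proves part i).

\subsection{The case of three solutions with $n\geq1$}

Now $Z_i/X_i\in G$, so a large index satisfies $\eta=|c/X_i|$. Hence at most one index is large. Let $\{p,q\}=\{1,3\}$ with $|X_p|>|X_2|>|X_q|$. Then $|X_2|\leq|c|\leq|X_p|$, and $|Z_2|\leq|Z_q|=|c|$. There are two possibilities.
\begin{description}
 \item[The index $p$ is large] Then $|Z_p|=|X_p|$, and $|c|^2\leq|X_pX_2|$. The latter is clear if $|X_2|=|c|$. Otherwise \eqref{eq:small} gives $|X_2/c|=\eta=|c/X_p|$.
 \item[The index $p$ is not large] Then $|X_p|=|Z_2|=|Z_q|$, and $Z_q/Z_2\notin F$ by \eqref{eq:small}. By Lemma \ref{lem:one-relation} b), $X_p/Z_2$ is a rational power of $Z_q/Z_2$ modulo $F^\times$.
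\end{description}

Put $z_i=\ell^+(Z_i)$ and $z_i'=-\ell^-(Z_i)$. Both vectors are proportional to $(m_i)$. Note also that $\ell^\pm(X_i)\approx\pm n_i$. The first absolute value gives one of the following alternatives, where in (B) we have applied $\ell^-$ to the multiplicative relation:
\begin{itemize}
 \item[(A)] $z_1\approx n_1$ and $z_2\lesssim(n_1+n_2)/2$;
 \item[(B)] $z_2\approx z_3\approx n_1$, and $n_1\approx z_2'+e(z_3'-z_2')$ for some $e\in\Q$.
\end{itemize}
Likewise the second absolute value gives one of
\begin{itemize}
 \item[(A$'$)] $z_3'\approx n_3$ and $z_2'\gtrsim z_1'\gtrsim(n_2+n_3)/2$;
 \item[(B$'$)] $z_2'\approx z_1'\approx n_3$, and $n_3\approx z_2+e'(z_1-z_2)$ for some $e'\in\Q$.
\end{itemize}

Assume (B), and write $z'=\lambda z$. Then $n_1\approx\lambda(n_1+o(1))$, so $\lambda=1+o(1/n_1)$ and $z_2'\approx z_3'\approx n_1$. This contradicts both (A$'$) and (B$'$), so (A) holds. In the same way (B$'$) would give $z_1\approx n_3$, which contradicts (A). So (A$'$) holds. But (A) and (A$'$) give
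\begin{equation*}
 \frac1{6n_2}\leq\frac{n_1-n_2}{3n_1}\leq1-\frac{z_2}{z_1}=1-\frac{z_2'}{z_1'}\leq o\left(\frac1{n_2}\right).
\end{equation*}
This contradiction completes the proof of Theorem \ref{th:bennett}. \qed

\section{The case $B,B'\in\{0,\pm1\}$}\label{sec:lucas}

We finally prove Theorem \ref{th:lucas}. The case $B=B'=0$ follows from Theorem \ref{th:bennett}, as $c=0$ is excluded by independence. So let $\alpha$ or $\beta$ be a quadratic unit. If both are, their fields differ, again by independence. Conjugating one quadratic unit and fixing the other root, we see that
\begin{equation}\label{eq:independent}
 h(\alpha^x\beta^y)\geq\max\{|x|h(\alpha),|y|h(\beta)\}\qquad\text{for all }x,y\in\Z.
\end{equation}

Take a sequence of counterexamples. By symmetry we may assume that $A\to\infty$. Both Lucas sequences increase strictly for positive indices, so the three solutions satisfy $n_1>n_2>n_3\geq1$ and $m_1>m_2>m_3\geq1$. With $X_i=\alpha^{n_i}$ and $Z_i=\beta^{m_i}$ in $\Omega$ we have
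\begin{equation}\label{eq:pell}
 X_i+\frac{\epsilon_i}{X_i}-Z_i-\frac{\epsilon_i'}{Z_i}=c,\qquad\epsilon_i,\epsilon_i'\in\{0,\pm1\}.
\end{equation}
Let $G$ be generated by the $X_i$ and $Z_i$, and let $F=\Qb$ be the field of constant sequences. Northcott's theorem gives $G\cap F_1\subset F$, so $\delta_F(G)\leq1$ by Proposition \ref{prop:rank}.

We apply Lemma \ref{lem:one-relation} with $S$ as before. For $\ell$ we take the logarithm of the ordinary absolute value, modulo $O(1)$. Then $|X_1|>|X_2|>|X_3|>1$. Each of $Z_1/Z_2$, $Z_2/Z_3$ and $Z_3$ either has absolute value greater than $1$ or is a real constant greater than $1$. Subtracting the third equation in \eqref{eq:pell} from the others, we find
\begin{equation*}
 |X_i|=|Z_i-Z_3|=|Z_i|\qquad(i=1,2).
\end{equation*}
With $\gamma_i=(\epsilon_i'-\epsilon_i)/X_i$ we can rewrite \eqref{eq:pell} as
\begin{equation}\label{eq:pell2}
 (X_i-Z_i)\left(1-\frac{\epsilon_i'}{X_iZ_i}\right)=c+\gamma_i.
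\end{equation}
The second factor has absolute value $1$, and $X_i\neq Z_i$ by independence.

\subsection{The case $|Z_3|<|Z_2|$}

The third equation gives $|c|<|X_2|$. So $|Z_i/X_i-1|<1$ for $i=1,2$, and \eqref{eq:pell2} yields $|c+\gamma_i|=\eta|X_i|$. These two values differ, while $|\gamma_i|<1$. Therefore $|c|<1$, and the same formula holds for $i=3$. Hence
\begin{equation*}
 |\gamma_1-\gamma_2|=\eta|X_1|>\eta|X_2|=|\gamma_2-\gamma_3|>0.
\end{equation*}
But $|\gamma_1-\gamma_2|\leq1/|X_2|$, whereas $\gamma_2\neq\gamma_3$ implies $|\gamma_2-\gamma_3|\geq1/|X_2|$. This is a contradiction.

\subsection{The case $|Z_3|=|Z_2|$}

Now $Z_2=zZ_3$ with a real constant $z>1$. Write $x\sim y$ if $|x/y-1|<1$. The third equation gives $c\sim-Z_3$. Put $\mu_1=Z_1/X_1$ and $\mu_2=(z-1)Z_3/X_2$. From \eqref{eq:pell2} for $i=1$, and from the difference of the last two equations in \eqref{eq:pell}, we obtain
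\begin{equation*}
 \mu_1-1\sim\frac{Z_3}{X_1},\qquad\mu_2-1\sim-\frac{X_3}{X_2}.
\end{equation*}
Thus $|X_2/X_1|=\eta=|X_3/X_2|$. Since $X_1X_3/X_2^2$ is a power of $\alpha$ which lies in $S$ together with its inverse, it equals $1$.

By Lemma \ref{lem:one-relation} we have $\mu_i=\mu^{e_i}$, with $|\mu-1|<1$ and non-zero integers $e_1,e_2$. Then
\begin{equation*}
 \frac{e_1}{e_2}\sim\frac{\mu_1-1}{\mu_2-1}\sim-\frac{Z_3}{X_2}\sim-\frac1{z-1}.
\end{equation*}
Both ends are constants, so they are equal, and $e_1/e_2<0$. On the other hand, $\mu_1^{e_2}=\mu_2^{e_1}$ shows that $\alpha^{e_2n_1-e_1n_2}$ is a constant times a power of $\beta$. Since $h(\alpha)$ is unbounded, \eqref{eq:independent} forces $e_1/e_2=n_1/n_2>0$. This contradiction proves Theorem \ref{th:lucas}. \qed

\end{document}
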